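\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bH}{\mathbf H}
\newcommand{\Pe}{P_{\mathrm e}}
\newcommand{\Plat}{P_{\mathrm{lat}}}
\newcommand{\tor}[1]{|#1|_{\mathbb T}}

\begin{document}
\title{Universal Rateless Lattices:\\ One Code for All Noise Sequences}
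\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sharifi, Khodaiemehr, Bagheri and Feng showed that rateless lattice codes approach the Gaussian incremental-redundancy capacity. Their guarantee is an average over a shared random code and dither, for a noise sequence of bounded SNR that is independent of both. We prove that one fixed rateless lattice code, with no shared randomness, achieves this capacity for all noise sequences at once, including sequences chosen with knowledge of the code. For a horizon of $N$ symbols and a payload proportional to $N$, the accumulated capacity needs to exceed the payload by only $O(\sqrt N\ln N)$ nats if the SNR is bounded, and by $N^{6/7}\ln^2N$ nats if it is unrestricted. For the unconstrained channel we obtain one rateless lattice that attains the Poltyrev limit, together with its optimal second-order term, simultaneously for all prefixes and all noise variances in a wide range. The proofs combine a moment bound over tuples of messages without small integer relations with a minimum-distance bound that is uniform in the noise sequence. We also prove the level ordering of $2^a$-ary pulse-amplitude modulation, which makes the multilevel capacity result of the same authors unconditional. The codes are shown to exist but are not explicit.
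\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{L}{attices} attain the Poltyrev limit of the unconstrained Gaussian channel~\cite{Poltyrev}, and lattice codes attain its capacity under a power constraint~\cite{EZ}. Under fading, more is required, because the receiver sees the lattice after a diagonal scaling that the designer does not know. Capacity is achievable when the fading statistics are known~\cite{LiuLing,CLB}, and also on compound channels in which one matrix of fixed size acts throughout the transmission~\cite{CLB}. When every coordinate may fade differently and nothing is known in advance, the best guarantee we know for a single lattice code is that of the number-field codes of Luzzi and Vehkalahti~\cite{LV,LV2}. They lose a constant number of bits per dimension. As those authors point out, the Minkowski--Hlawka theorem supplies a lattice for each fading realization, but not one lattice for all of them.

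The same difficulty arises in rateless transmission~\cite{STV,ETW}, where the receiver stops once it has accumulated enough mutual information. Sharifi \emph{et al.}~\cite{SKBF} introduced \emph{rateless lattices}, sequences of lattices that project onto one another and have codebooks of constant size. Their strongest rate result~\cite[Thm.~7]{SKBF} is that geometrically shaped rateless lattice codes come within any fixed $\epsilon>0$ per dimension of the Gaussian incremental-redundancy (IR) capacity. It has three limitations. The error probability is averaged over the code and a dither, and the noise sequence must be independent of both. The SNRs of the received coordinates must lie in a fixed compact interval. The gap to capacity is linear in the length. Among the problems left open in~\cite{SKBF} are a deterministic universal code, an asymptotic rateless Poltyrev theorem, and the ordering of the level capacities of pulse-amplitude modulation (PAM).

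\subsection{Contributions}
We remove the three limitations and answer these three questions, the first in the sense of existence. Let $B$ be the payload in nats and $N$ the largest prefix length of interest. In this summary $N/B$ is bounded.

\begin{enumerate}
\item \emph{One code for all sequences.} A fixed rateless lattice code is reliable on every prefix and every noise sequence of bounded SNR whose accumulated capacity is at least $B+O(\sqrt N\ln N)$. With a fixed alphabet and a gap $\delta B$, the error probability is exponentially small, uniformly in the sequence (Theorem~\ref{thm:main}, Corollary~\ref{cor:main}).
\item \emph{No restriction on the SNR.} A fixed rateless lattice code is reliable on \emph{every} noise sequence whose accumulated capacity is at least $B+N^{6/7}\ln^2N$ (Theorem~\ref{thm:all}). The gap per dimension thus tends to zero, whereas it is a positive constant in~\cite{LV,LV2}.
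\item \emph{Rateless Poltyrev theorem.} Under nearest-point decoding, one rateless lattice meets the sphere bound up to lower-order terms for all prefixes and a wide range of diagonal scalings (Theorem~\ref{thm:pol}, Corollary~\ref{cor:pol}).
\item \emph{Multilevel lattices.} The level capacities of $2^a$-PAM are ordered for every $a$ (Proposition~\ref{prop:order}).
\end{enumerate}

For unstructured codes over finite alphabets, deterministic universality is classical: it is the problem of the arbitrarily varying channel with states known at the receiver~\cite{Stambler}. Ahlswede's elimination technique~\cite{Ahlswede} removes shared randomness in that setting, but it uses a header to select one of many codes, and the result is not a lattice code. Linearity is a real obstacle. Erasures defeat any linear code on a prefix that is long relative to its alphabet~\cite[Remark~2]{SKBF}, and the dependence among codewords rules out the doubly exponential concentration of independent random codes.

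Our codes are those of~\cite{SKBF}, with a truncated version of their quantile labeling. Counting independent tuples of codewords is the method of Zyablov and Pinsker~\cite{ZP} for list decoding; see~\cite{ZV} for lattices. We apply it to the error probability itself, with bounded integer relations in place of linear dependence. Optimizing the channel against each codeword difference goes back to work on universal codes for parallel channels~\cite{TV}. A related use of minimum distance, to pass from list decoding to unique decoding on a fixed symmetric channel, appears in~\cite{PSW}.

Section~\ref{sec:codes} defines the codes, Section~\ref{sec:bounds} proves the deviation bounds, Section~\ref{sec:cap} derives the capacity results, and Section~\ref{sec:concl} concludes.

Logarithms are natural. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, $Q=1-\Phi$, $\|\cdot\|$ for the Euclidean norm, and $\tor{x}$ for the distance from $x$ to $\Z$. The field $\F_p$ is identified with $\{0,\dots,p-1\}$. For a function $f$ on a finite set, $\bar f$ is its uniform average.

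\section{Rateless Lattice Codes}\label{sec:codes}

\subsection{Lattices and Labeling}
Let $p$ be a prime, $k\ge1$, $M=p^k$ and $B=\ln M$. Given rows $\ba_1,\ba_2,\ldots\in\F_p^k$, let $\mathbf A_n$ be the matrix of the first $n$ rows and put
\[
\Lambda_n=\{\mathbf A_n\bu:\bu\in\F_p^k\}+p\Z^n .
\]
If $\mathbf A_k$ is invertible, then $(\Lambda_n)_{n\ge k}$ is a $p$-ary rateless lattice in the sense of~\cite[Def.~2]{SKBF}. That is, $p\Z^n\subseteq\Lambda_n\subseteq\Z^n$, each $\Lambda_{n+1}$ projects onto $\Lambda_n$, and $\Lambda_n\cap\{0,\dots,p-1\}^n$ has $M$ points. The volume of $\Lambda_n$ is $p^{n-k}$.

The construction has an integer precision parameter $K$, and the analysis uses an SNR level $S$. Throughout,
\begin{equation}\label{eq:stand}
K\ge10,\qquad S\ge7,\qquad p\ge K^4S,\qquad \ell=\ln(K^4S),\qquad \bar C=\tfrac12\ln(1+S).
\end{equation}
In particular $\bar C\ge1$. Let
\[
\Psi(t)=\Phi^{-1}\big(\tfrac1K+(1-\tfrac2K)t\big),\qquad t\in[0,1].
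\]
For $c\in\F_p$, let $g(c)$ be a point of $p^{-2}(c+p\Z)$ nearest to $\Psi((c+\frac12)/p)$.

\begin{definition}[Code]\label{def:code}
Given rows $\ba_j\in\F_p^k$ and shifts $D_j\in\F_p$, the message $\bu\in\F_p^k$ is sent as
\[
x_j(\bu)=g(c_j(\bu)),\qquad c_j(\bu)=(\ba_j^{\mathsf T}\bu+D_j)\bmod p,\qquad j=1,2,\dots
\]
The code is \emph{proper} if $\mathbf A_k$ is invertible and no row is zero.
\end{definition}

The labeling $g$ is lattice-consistent in the sense of~\cite[Def.~6]{SKBF}. Every transmitted prefix is a point of the fixed translate $p^{-2}(\Lambda_n+(D_1,\dots,D_n))$.

\begin{lemma}[Labeling]\label{lem:label}
Let $U$ be uniform on $[0,1)$.
\begin{enumerate}[label=(\alph*)]
\item $\Psi(U)$ has density at most $e^{3/K}\varphi$.
\item $|g(c)-\Psi(t)|\le K|t-c/p|+K/p$ and $|g(c)-g(c')|\ge|c-c'|/p$ for all $c,c',t$.
\item In a proper code with a uniform message, $\E[x_j^2]\le1$ for every $j$.
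\end{enumerate}
\end{lemma}

\begin{IEEEproof}
$\Psi(U)$ is a standard normal variable conditioned on $[-A,A]$, where $Q(A)=1/K$ and $A>1$. Since $(1-2/K)^{-1}\le e^{3/K}$, (a) follows.

From $Q(A)\le\varphi(A)/A$ we get $\varphi(A)\ge1/K$. Hence $\Psi'=(1-2/K)/\varphi(\Psi)$ lies in $[2,K]$. The rounding in the definition of $g$ moves a point by at most $1/(2p)$, which gives (b).

Finally, $\E[\Psi(U)^2]=1-2A\varphi(A)/(1-2/K)\le(1-1/K)^2$. By (b), $|g(\lfloor pU\rfloor)-\Psi(U)|\le2K/p\le1/K$. Thus $\E[g(\lfloor pU\rfloor)^2]\le1$, and $c_j(\bu)$ is uniform when $\ba_j\ne\mathbf0$.
\end{IEEEproof}

\subsection{Channel Model}
Fix a horizon $N\ge B$ and put $\beta=N/B$. An SNR sequence $\bs\in[0,\infty)^N$, known to the receiver only, produces
\begin{equation}\label{eq:chan}
\by=\bH\bx(\bu)+\bz,\qquad \bH=\operatorname{diag}(\sqrt{s_1},\dots,\sqrt{s_N}),\qquad \bz\sim\mathcal N(\mathbf0,\mathbf I_N).
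\end{equation}
This is the channel of~\cite{SKBF} with $s_j=\sigma_j^{-2}$. An erasure is $s_j=0$. A prefix of length $n$ is a sequence with $s_j=0$ for $j>n$, so a statement about all $\bs$ covers all prefixes up to the horizon. Rows beyond $N$ may be any nonzero vectors. The accumulated capacity is
\[
C(\bs)=\sum_jC(s_j),\qquad C(s)=\tfrac12\ln(1+s).
\]

Let $\Pe(\bs)$ be the maximum-likelihood (ML) error probability of a fixed code for a uniform message. It is nonincreasing in each $s_j$, because the receiver can add noise. By Fano's inequality, any code with $\E[x_j^2]\le1$ for all $j$ satisfies $(1-\Pe(\bs))B-\ln2\le C(\bs)$; see~\cite[Thm.~6]{SKBF}. Thus $C(\bs)\ge(1-o(1))B$ is necessary for reliability.

\section{Deviation Bounds for Random Rateless Lattices}\label{sec:bounds}
In this section the pairs $(\ba_j,D_j)$, $j\le N$, are independent and uniform. After quantization there are $e^{O(N\ell)}$ noise sequences. We therefore need to know that a random code is bad for one given sequence with probability at most $e^{-\tau}$, for $\tau$ of order $N\ell$. Markov's inequality applied to the ensemble average is far too weak for this.

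\subsection{Free Tuples}
Put $L=\lceil2K^2\sqrt S\rceil$ and $T=KL$, so that $2T+1\le e^\ell\le p$. Divide $[0,1)$ into $L$ equal half-open intervals, called \emph{cells}. Each cell contains a point $c/p$. Let $\bb(\bu)\in\{1,\dots,L\}^N$ list the cells that contain $c_1(\bu)/p,\dots,c_N(\bu)/p$. By Lemma~\ref{lem:label}(b),
\begin{equation}\label{eq:cell}
\sqrt S\,|g(c)-\Psi(t)|\le1/K\qquad\text{if $t$ and $c/p$ lie in the same cell.}
\end{equation}

\begin{definition}[Free tuple]
A \emph{relation} among messages $\bu_1,\dots,\bu_r$ is a nonzero $\mathbf h\in\Z^r$ with $\max_i|h_i|\le T$ such that $\sum_ih_i\bu_i=\mathbf0$ and $\sum_ih_i=0$ over $\F_p$. A tuple without relations is \emph{free}.
\end{definition}

Free tuples can be long even if $k=1$. This is what allows the exponentially large alphabets of Theorem~\ref{thm:all}.

\begin{lemma}[Near independence]\label{lem:free}
If $(\bu_1,\dots,\bu_r)$ is free and $f\ge0$, then $\E f(\bb(\bu_1),\dots,\bb(\bu_r))\le e^{rN/K}\bar f$.
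\end{lemma}

\begin{IEEEproof}
We use Selberg's majorant~\cite[Ch.~1]{Montgomery}: for each interval $I$ of $\mathbb R/\Z$ there is a trigonometric polynomial of degree at most $T$ that is pointwise at least the indicator of $I$ and has mean $|I|+1/(T+1)$.

Fix $j$ and cells $I_1,\dots,I_r$, with majorants $\psi_1,\dots,\psi_r$. Expand $\prod_i\psi_i(c_j(\bu_i)/p)$ into characters. For nonzero $\mathbf h$ with $\max_i|h_i|\le T$, freeness makes $\sum_ih_ic_j(\bu_i)$ uniform on $\F_p$. Only the constant term therefore survives the expectation, and
\[
\Pr\{c_j(\bu_i)/p\in I_i\text{ for all }i\}\le\Big(\frac1L+\frac1{T+1}\Big)^r\le e^{r/K}L^{-r}.
\]
Multiply over the $N$ independent coordinates.
\end{IEEEproof}

\begin{lemma}[Large deviations]\label{lem:dev}
Fix $\tau>0$, an integer $m\ge1$, and a nonempty set $\V\subseteq\F_p^k\setminus\{\mathbf0\}$.
\begin{enumerate}[label=(\alph*)]
\item Fix a function $f$ of one cell vector with $0\le f\le1$. With probability at least $1-e^{-\tau}$,
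\[
\frac1M\sum_\bu f(\bb(\bu))\le e^{N/K+\tau/m}\bar f+e^{m\ell-B}.
\]
\item Fix a function $F\ge0$ of two cell vectors. With probability at least $1-e^{-\tau}$, the following holds for every $\omega\ge0$ and every nonnegative array $w$ on $\F_p^k\times\V$. If
\[
w(\bu,\bv)\le F(\bb(\bu),\bb(\bu+\bv)),\qquad w(\bu,\bv)\le\omega,\qquad\sum_{\bv'\in\V}w(\bu,\bv')\le1
\]
for all $\bu$ and $\bv$, then
\[
\frac1M\sum_{\bu,\bv}w(\bu,\bv)\le e^{2N/K+\tau/m}|\V|\bar F+e^{2m\ell}(\omega+e^{-B}).
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
We begin with (b). Let
\[
Z=\sum\prod_{i=1}^m\frac1MF(\bb(\bu_i),\bb(\bu_i+\bv_i)),
\]
where the sum is over the sequences of pairs $(\bu_i,\bv_i)\in\F_p^k\times\V$ for which $(\bu_1,\bu_1+\bv_1,\dots,\bu_m,\bu_m+\bv_m)$ is free. Lemma~\ref{lem:free} gives $\E Z\le(e^{2N/K}|\V|\bar F)^m$. By Markov's inequality, with probability at least $1-e^{-\tau}$,
\begin{equation}\label{eq:Z}
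Z^{1/m}\le e^{2N/K+\tau/m}|\V|\bar F .
\end{equation}

Now take any array $w$ as in the statement. Give the pair $(\bu,\bv)$ the weight $w(\bu,\bv)/M$, and let $X$ be the total weight. Suppose that $i<m$ pairs have been chosen and form a free tuple. Appending $(\bu,\bv)$ destroys freeness only through a relation whose coefficients $h,h'$ at $\bu,\bu+\bv$ are not both zero. There are at most $(2T+1)^{2m}\le e^{2m\ell}$ coefficient vectors, and a nonzero coefficient is invertible modulo $p$ because $T<p$.

If $h'=0$, the coefficient vector determines $\bu$. By the row-sum condition, all such pairs have total weight at most $e^{2m\ell}/M$. If $h'\ne0$, the coefficient vector and $\bu$ determine $\bv$. All such pairs have total weight at most $e^{2m\ell}\omega$.

At each of the $m$ steps, the pairs that preserve freeness therefore have weight at least $X-e^{2m\ell}(\omega+1/M)$. Since $w\le F$, this quantity is a lower bound on $Z^{1/m}$. Together with~\eqref{eq:Z} this proves (b).

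For (a), sum $\prod_if(\bb(\bu_i))/M$ over the free $m$-tuples. The expectation is at most $(e^{N/K}\bar f)^m$. At each step at most $e^{m\ell}$ messages destroy freeness, and each has weight at most $1/M$. The same two steps give (a).
\end{IEEEproof}

\subsection{Minimum Distance Under All Noise Sequences}
To use Lemma~\ref{lem:dev}(b) we need every single pairwise error probability to be small. For a message difference $\bv$, define
\[
d_\bs(\bv)=\sum_{j=1}^Ns_j\,\tor{\ba_j^{\mathsf T}\bv/p}^2 .
\]
By Lemma~\ref{lem:label}(b), $\|\bH(\bx(\bu+\bv)-\bx(\bu))\|^2\ge d_\bs(\bv)$ for every $\bu$.

\begin{lemma}[Uniform distance]\label{lem:dist}
Fix a nonempty set $\V\subseteq\F_p^k\setminus\{\mathbf0\}$ and $E>0$ with $p\ge22Ne^{\bar C}/E$. With probability at least $1-e^{-E/4}$, every $\bs\in[0,S]^N$ with $(1+1/\bar C)\,C(\bs)\ge\ln|\V|+E$ satisfies
\[
\min_{\bv\in\V}d_\bs(\bv)\ge\frac{E^3}{2\cdot10^4N^2\bar C^2}.
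\]
\end{lemma}

\begin{IEEEproof}
Put $t=1+1/\bar C\le2$ and $\eta=E/(100N\bar C)$. For $x\ge0$ let
\[
\psi(x)=\max_{0\le s\le S}\Big\{C(s)-\frac{sx^2}{2\eta^2}\Big\}\in[0,\bar C].
\]
If $x\ge\eta$, then $\psi(x)=0$ because $C(s)\le s/2$. If $0<x<\eta$ and $\xi=x^2/\eta^2$, then $\ln(1+s)\le\ln(1/\xi)+\ln(1+s\xi)\le\ln(1/\xi)+s\xi$, so $e^{\psi(x)}\le\min\{\eta/x,e^{\bar C}\}$. Also $e^{t\psi}\le e\cdot e^{\psi}$.

For $\bv\ne\mathbf0$, the residues $\ba_j^{\mathsf T}\bv$ are independent and uniform. Put $\psi_j(\bv)=\psi(\tor{\ba_j^{\mathsf T}\bv/p})$. We treat the residue $0$ separately and bound the sum over the other residues by an integral:
\begin{align*}
\E e^{t\psi_j(\bv)}&\le1+e\Big(\frac{e^{\bar C}}p+2\int_0^\eta\min\{\eta/x,e^{\bar C}\}\,dx\Big)\\
&=1+e\Big(\frac{e^{\bar C}}p+2\eta(1+\bar C)\Big)\le1+\frac{eE}{22N}+\frac{eE}{25N}\le1+\frac E{4N}.
\end{align*}
By Markov's inequality and the union bound, with probability at least $1-e^{-E/4}$ all $\bv\in\V$ satisfy $t\sum_j\psi_j(\bv)\le\ln|\V|+E/2$. This event does not involve $\bs$. On it, the definition of $\psi$ gives, for every $\bs$ as in the statement,
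\[
\ln|\V|+E\le tC(\bs)\le\frac{t\,d_\bs(\bv)}{2\eta^2}+\ln|\V|+\frac E2 .
\]
Hence $d_\bs(\bv)\ge\eta^2E/2$.
\end{IEEEproof}

\subsection{The Error Probability for One Sequence}
For a fixed code and a uniform message $\bu$ sent over~\eqref{eq:chan}, let
\[
P(\bs,\V)=\Pr\big\{\|\by-\bH\bx(\bu+\bv)\|\le\|\bz\|\text{ for some }\bv\in\V\big\}.
\]
If $\V$ contains all nonzero differences, then $\Pe(\bs)\le P(\bs,\V)$.

\begin{proposition}\label{prop:one}
Fix $\bs\in[0,S]^N$, a nonempty $\V\subseteq\F_p^k\setminus\{\mathbf0\}$, $\tau>0$, $\theta\in[2/K,1/2]$ and $d\in[64\ell,B]$. With probability at least $1-2e^{-\tau}$ over the code, either $\min_{\bv\in\V}d_\bs(\bv)<d$ or
\begin{multline}\label{eq:one}
P(\bs,\V)\le2\exp\Big(\frac{4N}K+\frac{4\tau\ell}B-\frac{N\theta^2}4\Big)\\
+|\V|\exp\Big(\frac{5N}K+\frac{128\tau\ell}d+4N\theta-C(\bs)\Big)+3e^{-d/16}.
\end{multline}
\end{proposition}

\begin{IEEEproof}
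Let $R_\pm=(1\pm\theta)\sqrt N$ and $\tilde y_j=y_j/\sqrt{1+s_j}$. We use the Chernoff bounds
\[
\Pr\{\|\bz\|>(1+\delta)\sqrt N\}\le e^{-N\delta^2/2},\qquad\Pr\{\|\bz\|<(1-\delta)\sqrt N\}\le e^{-N\delta^2}.
\]
The error event is covered by three events: $\|\bz\|>R_+$; $\|\tilde\by\|<R_-$; and an error with neither of these. The first has probability at most $e^{-N\theta^2/2}$.

For comparison, let $X_j=\Psi(U_j)$ and $X_j'=\Psi(U_j')$ with independent uniform $U_j,U_j'$. Put $\mathbf Y=\bH\mathbf X+\bz$ and $\tilde Y_j=Y_j/\sqrt{1+s_j}$. The cells of the $U_j$ and $U_j'$ are independent and uniform. By Lemma~\ref{lem:label}(a), the laws of $\mathbf X$, $\mathbf X'$ and $\tilde{\mathbf Y}$ are each at most $e^{3N/K}$ times the standard normal law on $\mathbb R^N$.

\emph{Second event.} Let $f(\bb)$ be the maximum of $\Pr\{\|\tilde\by\|<R_-\}$ over all transmitted words $(g(c_j))_j$ with cell vector $\bb$. By~\eqref{eq:cell}, replacing such a word by any $\mathbf X$ with the same cells moves $\tilde\by$ by at most $\sqrt N/K\le\theta\sqrt N/2$. Hence
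\[
\bar f\le\Pr\{\|\tilde{\mathbf Y}\|<(1-\theta/2)\sqrt N\}\le e^{3N/K-N\theta^2/4}.
\]
Apply Lemma~\ref{lem:dev}(a) with $m=\lfloor B/(2\ell)\rfloor\ge B/(4\ell)$. The second event then has probability at most
\[
\exp(4N/K+4\tau\ell/B-N\theta^2/4)+e^{-B/2}.
\]

\emph{Third event.} Order $\V$ arbitrarily. Given the message $\bu$, let $w(\bu,\bv)$ be the probability that $\|\bz\|\le R_+$, that $\|\tilde\by\|\ge R_-$, and that $\bv$ is the first element of $\V$ with $\|\by-\bH\bx(\bu+\bv)\|\le\|\bz\|$. The row sums of $w$ are at most $1$. If $\min_\V d_\bs\ge d$, the Gaussian tail bound gives $w\le e^{-d/8}$.

Let $F(\bb,\bb')$ be the maximum of
\[
\Pr\{\|\tilde\by\|\ge R_-,\ \|\by-\bH\bx'\|\le R_+\},\qquad\by=\bH\bx+\bz,
\]
over words $\bx,\bx'$ with cell vectors $\bb,\bb'$. Then $w(\bu,\bv)\le F(\bb(\bu),\bb(\bu+\bv))$. By~\eqref{eq:cell} and $\theta\ge2/K$,
\[
\bar F\le\Pr\big\{\|\tilde{\mathbf Y}\|\ge(1-2\theta)\sqrt N,\ \|\mathbf Y-\bH\mathbf X'\|\le(1+2\theta)\sqrt N\big\}.
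\]
For standard normal $W$ we have $\E e^{-(y-\sqrt sW)^2/2}=e^{-C(s)-y^2/(2(1+s))}$. Conditionally on $\mathbf Y$, Markov's inequality therefore bounds the probability of the second condition by
\[
\exp\big(3N/K+N(1+2\theta)^2/2-C(\bs)-\|\tilde{\mathbf Y}\|^2/2\big).
\]
With the first condition this gives $\bar F\le\exp(3N/K+4N\theta-C(\bs))$.

Apply Lemma~\ref{lem:dev}(b) with $m=\lfloor d/(64\ell)\rfloor\ge d/(128\ell)$. Its first term is at most the middle term of~\eqref{eq:one}. Its second term is at most $e^{d/32}(e^{-d/8}+e^{-B})\le2e^{-d/16}$. Adding the bounds for the three events proves~\eqref{eq:one}.
\end{IEEEproof}

\section{Capacity Results}\label{sec:cap}
Below, $c_0$ is a sufficiently large absolute constant, implied constants do not depend on $c_0$ within the proofs of the theorems, and
\[
\kappa=\beta^3\bar C^5\ell^2 .
\]
A fraction of the codes refers to the uniform choice of $(\ba_j,D_j)_{j\le N}$.

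\subsection{One Code Achieves the Gaussian IR Capacity}

\begin{theorem}[Deterministic universal rateless lattice codes]\label{thm:main}
Assume~\eqref{eq:stand}, $K\ge\beta$ and $N\ge c_0^2\kappa$. At least $9/10$ of the codes of Definition~\ref{def:code} are proper and have the following property. For every $G$ with
\begin{equation}\label{eq:G}
c_0\sqrt{N(N/K+\kappa)}\le G\le N
\end{equation}
and every $\bs\in[0,\infty)^N$ with $\sum_jC(\min\{s_j,S\})\ge B+G$,
\begin{equation}\label{eq:main}
\Pe(\bs)\le3\exp\Big(-\frac{G^2}{c_0N}\Big)+3\exp\Big(-\frac N{c_0\beta^3\bar C^5}\Big).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $\V=\F_p^k\setminus\{\mathbf0\}$ and apply Lemma~\ref{lem:dist} with $E=B/\bar C$. Its hypothesis holds because $22\beta\bar Ce^{\bar C}\le K^4S$. Except with probability $e^{-B/(4\bar C)}$,
\begin{equation}\label{eq:d}
\min_{\bv\ne\mathbf0}d_\bs(\bv)\ge d:=\frac N{2\cdot10^4\beta^3\bar C^5}\qquad\text{for all $\bs\in[0,S]^N$ with $C(\bs)\ge B$.}
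\end{equation}
Here $d\le B$, and $d=N\ell^2/(2\cdot10^4\kappa)\ge64\ell$. Put $\tau=2N\ell$. Then $\tau\ell/B$ and $\tau\ell/d$ are $O(\kappa)$.

Consider the grid of sequences in $[0,S]^N$ with all $C(s_j)\in K^{-1}\Z$. It has at most $(K\bar C+1)^N\le e^{N\ell}$ points. For a grid point put $G'=\min\{C(\bs)-B,N\}$. Whenever $G'\ge16N/K$, apply Proposition~\ref{prop:one} with $\theta=G'/(8N)$. Except with probability $2e^{-N\ell}$, and given~\eqref{eq:d}, all these grid points satisfy
\begin{equation}\label{eq:grid}
\Pe(\bs)\le3\exp\Big(O(N/K+\kappa)-\frac{G'^2}{256N}\Big)+3e^{-d/16}.
\end{equation}
Here we bounded the middle term of~\eqref{eq:one} using $\ln|\V|+4N\theta-C(\bs)\le-G'/2\le-G'^2/(2N)$.

The code fails to be proper with probability at most $Ne^{-B}+1/(p-1)$. Since $B\ge c_0^2\beta^2\bar C^5$, the exceptional probabilities add up to less than $1/10$. Fix a code outside the exceptional events.

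Given $G$ and $\bs$ as in the statement, lower each $s_j$ to the largest grid value not exceeding $\min\{s_j,S\}$. This cannot decrease $\Pe$, and the resulting grid point has $G'\ge G-N/K\ge G/2\ge16N/K$. By~\eqref{eq:G}, $N/K+\kappa\le G^2/(c_0^2N)$. For large $c_0$, \eqref{eq:grid} now gives~\eqref{eq:main}.
\end{IEEEproof}

\begin{corollary}\label{cor:main}
Fix $S\ge7$ and $\beta_0\ge1$.
\begin{enumerate}[label=(\alph*)]
\item For every $\delta\in(0,1]$ there are a prime $p$, a labeling $g$ and $c>0$ such that, for all large $k$, one proper code with horizon $N=\lceil\beta_0B\rceil$ satisfies
\[
\sup\{\Pe(\bs):\bs\in[0,S]^N,\ C(\bs)\ge(1+\delta)B\}\le e^{-ck}.
\]
\item Let $\beta\le\beta_0$ and $N^4S\le p\le2N^4S$. For large $N$, one proper code has $\Pe(\bs)\le e^{-\ln^2N}$ for all $\bs\in[0,S]^N$ with $C(\bs)\ge B+c'\sqrt N\ln N$, where $c'$ depends only on $S$ and $\beta_0$.
\end{enumerate}
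\end{corollary}

\begin{IEEEproof}
For (a), fix an integer $K\ge2c_0^2(\beta_0+1)^2/\delta^2$ and a prime $p\ge K^4S$. Then $\kappa$ is bounded, and $G=\delta B$ satisfies~\eqref{eq:G} for large $k$. For (b), take $K=N$, so that $\kappa=\Theta(\ln^2N)$, and take the smallest $G$ allowed by~\eqref{eq:G}.
\end{IEEEproof}

Part (a) keeps the fixed alphabet and the exponential error decay of~\cite[Thm.~7]{SKBF}, but chooses the code \emph{before} the noise sequence. Part (b) also reduces the gap from linear in $N$ to $O(\sqrt N\ln N)$.

\subsection{Removing the Bound on the SNR}
If the SNR is unrestricted, one coordinate may have to carry the whole message. Its alphabet must then have at least $(1-\Pe)M$ symbols, so we take $k=1$. Theorem~\ref{thm:main} is of no use for $\ln S$ of order $N$. Instead we use the fact that only few coordinates need to have a very high SNR, so that a first-moment bound covers all their configurations.

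\begin{theorem}[All noise sequences]\label{thm:all}
Let $N$ be sufficiently large, $k=1$, $K=N$, and let $p$ be a prime such that $B=\ln p$ lies in $[N^{6/7},N]$. At least $9/10$ of the codes of Definition~\ref{def:code} are proper and satisfy, for every $\bs\in[0,\infty)^N$,
\[
C(\bs)\ge B+N^{6/7}\ln^2N\quad\Longrightarrow\quad\Pe(\bs)\le e^{-N^{2/7}}.
\]
\end{theorem}

\begin{IEEEproof}
Put $G=N^{6/7}\ln^2N$ and $\Gamma=10N^{6/7}\ln N=o(G)$. Define $S$ by $\bar C=N^{1/7}$. Then $\ell\le3N^{1/7}$ and~\eqref{eq:stand} holds.

\emph{Step 1: quantization.} By monotonicity we may lower $\bs$ until $C(\bs)=B+G\le2N$, and then round every $C(s_j)$ down to a multiple of $1/N$. It thus suffices to treat sequences with $B+G-1\le C(\bs)\le2N$ and all $C(s_j)\in N^{-1}\Z$. Each coordinate takes at most $N^3$ values, so there are at most $N^{3N}$ sequences.

Let $I=\{j:s_j>S\}$, let $\bs_I$ be the restriction of $\bs$ to $I$, and let $\bs'$ be $\bs$ with the coordinates in $I$ set to zero. Then $|I|\le2N^{6/7}$. The \emph{pattern} $\pi=(I,\bs_I)$ therefore takes at most $(N^4+1)^{2N^{6/7}}\le e^\Gamma$ values.

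\emph{Step 2: the coordinates in $I$.} For each pattern define
\[
\V_\pi=\big\{v\in\F_p\setminus\{0\}:\ 0<\tor{a_jv/p}\le2\sqrt{N/s_j}\text{ for all }j\in I\big\}.
\]
For $v\ne0$, the condition at $j$ has probability at most $4\sqrt{N/s_j}\le6\sqrt Ne^{-C(s_j)}$, independently over $j$. Hence $\E|\V_\pi|\le e^{B-C(\bs_I)+\Gamma}$. By Markov's inequality and the union bound, except with probability $e^{-\Gamma}$ all patterns have $|\V_\pi|\le e^{B-C(\bs_I)+3\Gamma}$. On this event, every sequence with nonempty $\V_\pi$ satisfies
\begin{equation}\label{eq:slack}
C(\bs')-\ln|\V_\pi|\ge G-1-3\Gamma\ge G/2 .
\end{equation}

Consider the following decoder. It keeps the messages $u'$ with $|y_j-\sqrt{s_j}\,x_j(u')|\le\sqrt N$ for all $j\in I$. Among them it chooses the one nearest to $\by$ on the other coordinates. The true message $u$ is kept except with probability $2Ne^{-N/2}$. Suppose the code is proper and both $u$ and $u+v\ne u$ are kept. Then $a_jv\ne0$ for all $j$, and Lemma~\ref{lem:label}(b) shows that $v\in\V_\pi$. Since ML decoding is at least as good as this decoder,
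\begin{equation}\label{eq:two}
\Pe(\bs)\le2Ne^{-N/2}+P(\bs',\V_\pi).
\end{equation}
The last term is zero if $\V_\pi$ is empty.

\emph{Step 3: the other coordinates.} The set $\V_\pi$ depends only on the rows in $I$. For a fixed set $\V$, the quantities $d_{\bs'}$ and $P(\bs',\V)$ depend only on the rows and shifts outside $I$. We may therefore condition on the rows in $I$ and apply Lemma~\ref{lem:dist} and Proposition~\ref{prop:one} with $\V=\V_\pi$.

Apply Lemma~\ref{lem:dist} with $E=G/2$ once per pattern. Except with probability $e^{\Gamma-G/8}$, every sequence that satisfies~\eqref{eq:slack} has
\[
\min_{v\in\V_\pi}d_{\bs'}(v)\ge d:=\frac{N^{2/7}\ln^6N}{16\cdot10^4},
\]
and $d\in[64\ell,B]$. Apply Proposition~\ref{prop:one} once per sequence, with $\tau=4N\ln N$ and $\theta=G/(16N)$. The total exceptional probability is at most $2N^{-N}$. The quantities in~\eqref{eq:one} are
\[
\frac NK=1,\quad\frac{\tau\ell}B=O(N^{2/7}\ln N),\quad N\theta^2=\frac{N^{5/7}\ln^4N}{256},\quad\frac{\tau\ell}d=o(G),\quad4N\theta=\frac G4 .
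\]
With~\eqref{eq:slack} this gives
\[
P(\bs',\V_\pi)\le2e^{-N^{5/7}}+e^{-G/8}+3e^{-d/16}.
\]
Substituting into~\eqref{eq:two} yields $\Pe(\bs)\le e^{-N^{2/7}}$ for large $N$. The code is proper except with probability $N/p$, and all exceptional probabilities tend to zero.
\end{IEEEproof}

\begin{remark}[Scope]
In Theorems~\ref{thm:main} and~\ref{thm:all}, $\bs$ may depend on the code, but not on the message or on $\bz$. The error probability and the power are averages over the messages. The receiver can stop at the first prefix whose accumulated capacity reaches the stated threshold, so no error detection is needed. For an arbitrary joint law of the fading, Theorem~\ref{thm:all} bounds the average error probability by $\Pr\{C(\bs)<B+N^{6/7}\ln^2N\}+e^{-N^{2/7}}$, with one code for all laws.
\end{remark}

\subsection{A Universal Rateless Poltyrev Theorem}
We now drop the power constraint and the labeling. Let $\mathbf A_k$ be invertible and $k\le n\le N$. The lattice $p^{-1}\Lambda_n$ contains $\Z^n$ and has volume $e^{-B}$. Its coordinate $j$ is received in Gaussian noise of variance $1/s_j$, for $\bs\in(0,\infty)^n$. After whitening, the lattice $\bH p^{-1}\Lambda_n$ has volume and volume-to-noise ratio
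\[
V=e^{-B}\prod_{j\le n}\sqrt{s_j},\qquad\mathrm{VNR}=\frac{V^{2/n}}{2\pi e}.
\]
Let $r$ be the radius of an $n$-dimensional ball of volume $V$. Let $\Plat(n,\bs)$ be the error probability of nearest-point decoding in the whitened lattice. This is the error in the lattice point, not only in its residue. In this subsection $\bz$ has dimension $n$.

\begin{theorem}[Sphere bound for all diagonal scalings]\label{thm:pol}
Assume~\eqref{eq:stand} with $K=N$, and let $N\ge c_0^2\kappa^2$. For at least $9/10$ of the choices of the rows, $\mathbf A_k$ is invertible and the following holds. For every $n\in[k,N]$ and every $\bs\in[64\ln N,S]^n$ with $\mathrm{VNR}\ge\frac12$,
\begin{equation}\label{eq:pol}
\Pr\{\|\bz\|>r\}\le\Plat(n,\bs)\le\Pr\{\|\bz\|>re^{-c_0\kappa/n}\}+\frac3N .
\end{equation}
\end{theorem}

\begin{IEEEproof}
The lower bound is the sphere bound: among sets of volume $V$, the centred ball has the largest Gaussian measure.

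\emph{Quantization.} Among fundamental domains of the lattice, the nearest-point cell has the largest probability under the noise. Adding independent noise amounts to decoding with a random translate of a fundamental domain. Hence $\Plat$ is nonincreasing in each $s_j$. Round every $\ln s_j$ down to the set $\ln(64\ln N)+\frac2N\Z$. This reduces $V$ by a factor of at most $e$, and $r$ by a factor of at most $e^{1/n}$. There remain at most $(N\ln S+2)^N\le e^{N\ell}$ pairs $(n,\bs)$, each with $V\ge(\pi e)^{n/2}/e\ge1$.

Fix one such pair, and extend $\bs$ by zeros to length $N$. From $V\ge1$ we get $C(\bs)\ge B$. Thus~\eqref{eq:d} applies, and $n\ge B/\bar C\ge c_0^2\kappa$. With $d$ as in~\eqref{eq:d}, put
\[
\tau=2N\ell,\qquad m=\lfloor d/(64\ell)\rfloor,\qquad\kappa'=\tau/m+3+\ln N,\qquad R=re^{-\kappa'/n}.
\]
Then $\kappa'=O(\kappa)$, so $\kappa'\le n$. The unit ball has volume at most $(2\pi e/n)^{n/2}$, so $r\ge\sqrt{n/(2\pi e)}$ and $R\ge\sqrt n/12$.

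\emph{Errors in $\Z^n$.} If the decoded point differs from the transmitted one by a nonzero integer vector, then $|z_j|\ge\sqrt{s_j}/2$ for some $j$. This has probability at most $2N^{-7}\le1/N$.

\emph{Errors in other cosets.} For $\bv\ne\mathbf0$, let $w(\bu,\bv)$ be the probability that $\|\bz\|\le R$ and that the error vector lies in $p^{-1}\mathbf A_n\bv+\Z^n$. This does not depend on $\bu$, and the row sums are at most $1$. Every vector $\boldsymbol\lambda$ of this coset has $\|\bH\boldsymbol\lambda\|^2\ge d$. The union bound gives
\[
w(\bu,\bv)\le\sum_{\boldsymbol\lambda}e^{-\|\bH\boldsymbol\lambda\|^2/8}\le e^{-d/16}\prod_{j\le n}\Big(1+2\sum_{i\ge1}e^{-s_j(2i-1)^2/64}\Big)\le e^{-d/16}\Big(1+\frac3N\Big)^n\le e^{3-d/16}.
\]

Let $F(\bb,\bb')$ be the maximum, over symbol vectors $\mathbf c,\mathbf c'$ with cell vectors $\bb,\bb'$, of
\[
\Pr\Big\{\sum_{j\le n}s_j\,\Big|\frac{z_j}{\sqrt{s_j}}-\frac{c_j'-c_j}p\Big|_{\mathbb T}^2\le R^2\Big\}.
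\]
The decoded point is at least as close to the received one as the transmitted point is. Hence $w(\bu,\bv)\le F(\bb(\bu),\bb(\bu+\bv))$.

Replace $c_j/p$ and $c_j'/p$ by independent uniform points of their cells. This changes the square root of the sum by at most $2\sqrt{nS}/L\le\sqrt n/N^2$. After averaging over the cells, the difference of the two points is uniform on $\mathbb R^n/\Z^n$. The image of an ellipsoid in this torus has measure at most its volume, so
\[
\bar F\le e^{-B}\Big(\frac{R+\sqrt n/N^2}r\Big)^n\le e^{-B-\kappa'}\Big(1+\frac{12}{N^2}\Big)^n\le e^{1-B-\kappa'}.
\]
By Lemma~\ref{lem:dev}(b), except with probability $e^{-\tau}$,
\[
\frac1M\sum_{\bu,\bv}w(\bu,\bv)\le e^{3+\tau/m-\kappa'}+e^{d/32}\big(e^{3-d/16}+e^{-B}\big)\le\frac2N .
\]
The last step uses $B\ge d\ge c_0^2\ell^2/(2\cdot10^4)$ and $\ell\ge\ln N$.

Thus $\Plat\le\Pr\{\|\bz\|>R\}+3/N$ at every grid point, which gives~\eqref{eq:pol} because $\kappa'+1\le c_0\kappa$. The total exceptional probability is at most $e^{-B/(4\bar C)}+e^{-N\ell}+1/(p-1)<1/10$. The conclusion does not involve the shifts $D_j$.
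\end{IEEEproof}

\begin{corollary}[Poltyrev limit and dispersion]\label{cor:pol}
Let $N\to\infty$ with $K=N$, bounded $\beta$, $\ln S\le N^{1/16}$ and $p\ge N^4S$. The rateless lattices of Theorem~\ref{thm:pol} satisfy
\[
\Plat(n,\bs)=Q\Big(\sqrt{n/2}\,\ln\mathrm{VNR}\Big)+o(1),
\]
uniformly over all $(n,\bs)$ admitted by that theorem.
\end{corollary}

\begin{IEEEproof}
We have $\kappa=O(N^{7/16})$, so Theorem~\ref{thm:pol} applies. Also $n\ge B/\bar C=\Omega(N^{15/16})$, and hence $\kappa=o(\sqrt n)$. By Stirling's formula, $\ln(r^2/n)=\ln\mathrm{VNR}+O((\ln n)/n)$. The distribution function of $\sqrt{n/2}\,\ln(\|\bz\|^2/n)$ converges uniformly to $\Phi$. Both sides of~\eqref{eq:pol} therefore have the stated form.
\end{IEEEproof}

This is the optimal second-order behaviour of infinite constellations for a single known noise level~\cite{IZF}. One lattice attains it here for all admitted prefixes and noise sequences. A lower bound on the $s_j$ that grows with $N$ is needed because $p^{-1}\Lambda_n$ contains $\Z^n$; compare~\cite[Remark~4]{SKBF}. With $K=N$, at least $8/10$ of the codes satisfy Theorems~\ref{thm:main} and~\ref{thm:pol} together.

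\subsection{Multilevel Rateless Lattices}
Let $X=\sum_{i<a}2^iB_i$ with independent uniform bits $B_i$, let $Z$ be standard normal, and let
\[
C_l=I(B_l;X+\sigma Z\mid B_0,\dots,B_{l-1}).
\]
By~\cite[Cor.~6]{SKBF}, the dense $\Z_{2^a}$-linear ensemble with equal level sizes achieves the accumulated capacity of uniform $2^a$-PAM provided that $C_0\le\dots\le C_{a-1}$. That ordering is proved there for $a=2$ and checked numerically for $a\le5$. The degradation argument for $a=2$ extends to every $a$.

\begin{proposition}[Level ordering]\label{prop:order}
For all $a\ge2$ and $\sigma>0$, $C_0\le C_1\le\dots\le C_{a-1}$. Hence \cite[Cor.~6]{SKBF} holds for every $a$ with no further hypothesis.
\end{proposition}

\begin{IEEEproof}
Let $J_r(\sigma)=I(B_0;\sum_{i<r}2^iB_i+\sigma Z)$. Subtracting the known bits and rescaling gives $C_l=J_{a-l}(2^{-l}\sigma)$. For $r\ge2$, adding the independent term $2^{r-1}B_{r-1}$ degrades the channel, and so does adding Gaussian noise. Therefore $J_r(\sigma)\le J_{r-1}(\sigma)\le J_{r-1}(\sigma/2)$, which is $C_l\le C_{l+1}$ after rescaling.
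\end{IEEEproof}

\begin{remark}[No deterministic multilevel analogue]
The multilevel result cannot be made universal in the sense of Theorem~\ref{thm:main}. Take any code of that ensemble, with message set $\Z_{2^a}^{N_0}$ and $N_0\ge2$. The messages in $2^{a-1}\Z_{2^a}^{N_0}$ form a binary vector space, and every coordinate vanishes on at least a third of its nonzero elements. Some nonzero message difference therefore vanishes on at least $n/3$ of the first $n$ coordinates. Erase the other coordinates and leave these noiseless, as in~\cite[Remark~2]{SKBF}. The error probability is then at least $\frac12$, although for $n>3N_0$ the accumulated PAM capacity exceeds the payload.
\end{remark}

\section{Conclusion and Open Problems}\label{sec:concl}
A rateless lattice code needs neither shared randomness nor a bound on the SNR to achieve the Gaussian IR capacity. One fixed code serves every prefix up to its horizon and every noise sequence, with a gap per dimension that tends to zero. Without a power constraint, one fixed rateless lattice attains the Poltyrev limit and its dispersion over a wide family of diagonal scalings.

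The following problems remain open: (i) an explicit construction and an efficient decoder, since our codes are found by sampling and decoded by ML; (ii) the smallest gap for unrestricted SNR, since we do not claim that the exponent $6/7$ is optimal; (iii) a version with Voronoi shaping and lattice decoding under a power constraint; (iv) an extension from diagonal to general noise covariances.

\end{document}
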